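\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FV}{\mathrm{FV}_{\Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fnorm}[1]{\lVert#1\rVert_{\mathrm{fill}}}
\DeclareMathOperator{\sgn}{sgn}

\title[Integral simplicial volume of cyclic covers of torus bundles]{On the integral simplicial volume of cyclic covers of torus bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertolotti and Had\v{z}iosmanovi\'c showed that, along the cyclic covers of a torus bundle over the circle, the integral simplicial volume grows at a rate comparable to the logarithm of the spectral radius of the monodromy. We give a short proof of this theorem. The upper bound comes from the Leibniz formula for the determinant, carried out on cycles. The lower bound comes from Poincar\'e duality and Cramer's rule. It holds for every fiber, with a constant that does not depend on the dimension.
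\end{abstract}

\maketitle

\section{Introduction}

The \emph{integral simplicial volume} $\norm{M}_\Z$ of an oriented closed connected manifold $M$ is the least number of singular simplices, counted with multiplicity, from which an integral fundamental cycle of $M$ can be built. It is the version over $\Z$ of Gromov's simplicial volume \cite{Gro82}. Unlike the latter, it is not multiplicative under finite covers, and so one may ask how fast it grows along a given family of covers.

An orientation-preserving homeomorphism $f\colon M\to M$ provides such a family. Its mapping torus is
\[
M_f=M\times[0,1]\,/\,(x,0)\sim(f(x),1),
\]
and $M_{f^k}$ is a cyclic cover of $M_f$ of degree $k$. When the fiber is the torus $T^n=\R^n/\Z^n$, the growth rate was determined up to a multiplicative constant by Bertolotti and Had\v{z}iosmanovi\'c. The purpose of this paper is to give a short proof of their theorem.

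\begin{mainthm}[{\cite[Theorem 1]{BH25}}]\label{main}
For each $n\ge1$ there is $K_n>0$ such that every orientation-preserving homeomorphism $f$ of $T^n$ satisfies
\[
\frac1{K_n}\log\rho(f_*)\le\lim_{k\to\infty}\frac{\norm{(T^n)_{f^k}}_\Z}{k}\le K_n\log\rho(f_*).
\]
Here $\rho(f_*)$ is the spectral radius of the automorphism $f_*$ of $H_1(T^n;\Z)$.
\end{mainthm}

As in \cite{BH25}, the starting point is a result of Bertolotti and Frigerio which, for any fiber, identifies the limit with the \emph{integral filling volume} $\FV(f)$ (Theorem~\ref{BF} below). Beyond this identification, only textbook topology and linear algebra are used.

The lower bound holds for all manifolds, in the following form.

\begin{mainthm}\label{lower}
Let $f$ be an orientation-preserving homeomorphism of an oriented closed connected manifold $M$. Then
\[
\FV(f)\ge\frac1{\log3}\sum_{|\lambda|>1}\log|\lambda|,
\]
where $\lambda$ runs over the complex eigenvalues of $f_*$ on $H_1(M;\R)$, counted with multiplicity.
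\end{mainthm}

This inequality appears in \cite[Theorem 2]{BH25} with the constant $2/(n(n+1)\log(n+1))$, where $n=\dim M$. That constant is smaller than $1/\log 3$ for every $n\ge2$, and for $n=1$ the sum is empty. We refer to \cite{BH25} for applications to topological entropy, $\Delta$-complexity and Anosov diffeomorphisms.

\subsection*{Earlier work on the lower bound}
Anosov maps of $T^2$ were treated in \cite{BF24}, and the general case in \cite[Section 3]{BH25}. These proofs pass through the torsion of $H_1(M_{f^k};\Z)$. A theorem of Sauer \cite[Theorem 3.2]{Sau16} bounds its size from above, and in \cite{BH25} its growth is computed by means of Smith normal forms and estimates of Bergeron and Venkatesh \cite{BV13}.

We borrow the two ideas behind Sauer's theorem: Poincar\'e duality at the level of chains, and a bound on determinants of boundary matrices. The second goes back to Gabber and Soul\'e \cite{Sou99}; see also \cite{Gut07}, where it is combined with Cramer's rule. Applied in the fiber, these ideas bound the matrix of $f_*$ itself. Torsion then plays no role, and eigenvalues on the unit circle need no separate treatment.

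\subsection*{Earlier work on the upper bound}
Bertolotti and Frigerio \cite{BF26} proved that $\FV$ vanishes on a Dehn twist of $T^2$. They pushed fixed fillings forward along linear maps, in order to pass a factor $2$ from one side of a parallelogram to the other. Bertolotti and Had\v{z}iosmanovi\'c developed this method in all dimensions. From \cite{BH25} we take the parallelogram-like cycles $P(v_1,\dots,v_n)$, the statements of Proposition~\ref{key} and Lemma~\ref{split} (their Proposition 4.7 and Lemma 4.10), and the idea of splitting vectors into coordinates. Repeated halving also occurs there, for $2$-cycles in the circle \cite[Lemma 4.13]{BH25}.

The simplification is to apply the halving to the difference $P(av,w,\dots)-P(v,aw,\dots)$, for arbitrary vectors and in any dimension. The resulting Lemma~\ref{move} takes a few lines, and with it the usual proof that an alternating multilinear form is a multiple of the determinant goes through for cycles. This replaces the study of linearly dependent vectors, the sliding of parallelograms and the three inductions on the dimension in \cite[Sections 4.3 and 4.4]{BH25}.

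For $n\ge3$ the upper bound could also be deduced from the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR00} that the word length of $A\in\SL(n,\Z)$ is $O(1+\log\norm A)$. That theorem is much harder than what is needed here and has no analogue for $n=2$. We do not use it.

\subsection*{Plan of the paper}
Section~\ref{sec-prel} fixes notation and states the results that we quote. Section~\ref{sec-lower} contains the proof of Theorem~\ref{lower}, and Section~\ref{sec-upper} that of the upper bound. These two sections are independent of each other.

\section{Preliminaries}\label{sec-prel}

All manifolds are oriented, closed and connected. Chains are singular, and have integer coefficients unless we say otherwise.

\subsection{Integral filling volume}
We write $\norm x_1$ for the sum of the absolute values of the coefficients of a chain $x$, and set
\[
\fnorm x=\min\{\norm b_1 \mid \partial b=x\},
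\]
with $\fnorm x=\infty$ if $x$ is not a boundary. Both quantities are subadditive and unchanged by $x\mapsto -x$. Neither increases when $x$ is pushed forward by a continuous map.

\begin{thm}[{\cite{BF24}, \cite[Theorem 3]{BF26}}]\label{BF}
Let $f$ be an orientation-preserving homeomorphism of a manifold $M$, and let $z$ be a fundamental cycle of $M$. The limit
\[
\FV(f)=\lim_{k\to\infty}\frac{\fnorm{f^k_*z-z}}{k}
\]
exists, and it depends neither on $z$ nor on the choice of $f$ within its homotopy class. Moreover, $\norm{M_{f^k}}_\Z/k$ converges to $\FV(f)$.
\end{thm}

\subsection{Cap products}
We follow \cite[Section 3.3]{Hat02}. The cap product $\sigma\cap\alpha$ of a $k$-simplex with an $l$-cochain is a multiple of the \emph{last $(k-l)$-face} of $\sigma$, the one spanned by its last $k-l+1$ vertices. For every chain $x$ and continuous map $f$ one has
\begin{equation}\label{cap}
\partial(x\cap\alpha)=(-1)^l(\partial x\cap\alpha-x\cap\delta\alpha),
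\qquad f_*(x\cap f^*\alpha)=f_*x\cap\alpha .
\end{equation}
Poincar\'e duality says that capping with a fundamental cycle of an $n$-manifold $M$ induces isomorphisms $H^{l}(M)\to H_{n-l}(M)$, both over $\Z$ and over $\R$.

\subsection{Matrices and maps of tori}
An integer $m\times n$ matrix $V$ induces a map $T^n\to T^m$, whose action on chains is denoted by $V_*$. If $m=n$, this map has degree $\det V$. Since tori are aspherical, an orientation-preserving homeomorphism $f$ of $T^n$ is homotopic to the map induced by the matrix $A\in\SL(n,\Z)$ of $f_*$ on $H_1(T^n;\Z)=\Z^n$.

Let $\norm A_\infty$ be the largest absolute value of an entry of a square matrix $A$. The spectral radius $\rho(A)$, that is, the largest modulus of a complex eigenvalue, is given by Gelfand's formula
\begin{equation}\label{gelfand}
\rho(A)=\lim_{k\to\infty}\norm{A^k}_\infty^{1/k}.
\end{equation}

\section{Lower bound}\label{sec-lower}

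We show that a small filling of $f_*z-z$ forces the matrix of $f_*$ on $H_1(M;\R)$ to have small minors. The linear algebra involved is the following form of Cramer's rule.

\begin{lemma}\label{cramer}
Let $u_1,\dots,u_N$ and $u_1',\dots,u_N'$ be integral chains. Suppose that the $u_i$ are linearly independent over $\R$, and that $u_j'=\sum_iq_{ij}u_i$ for a real matrix $Q=(q_{ij})$. Then $|\det Q|\le\prod_j\norm{u'_j}_1$.
\end{lemma}

\begin{proof}
View chains as columns, with rows indexed by singular simplices, and select $N$ rows on which the $u_i$ remain independent. The two families then give square integer matrices $U$ and $U'=UQ$, with $|\det U|\ge1$. Hence $|\det Q|\le|\det U'|$, and a determinant is at most the product of the $\ell^1$-norms of its columns in absolute value.
\end{proof}

\begin{prop}\label{minors}
Let $M$ be a manifold of dimension $n\ge2$. Fix a fundamental cycle $z$, and a basis of $H_1(M;\R)$ made of integral classes. There is a constant $B$ such that, for every orientation-preserving homeomorphism $f$ of $M$, all minors of the matrix of $f_*$ in this basis have absolute value at most
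\[
B\cdot3^{\fnorm{f_*z-z}}.
\]
\end{prop}

\begin{proof}
By Poincar\'e duality, the basis is represented by cycles $\gamma_i=z\cap\alpha_i$, $1\le i\le d$, where the $\alpha_i$ are integral cocycles whose classes form a basis of $H^{n-1}(M;\R)$. Put $L=\max_i\norm{\gamma_i}_1$. These choices do not involve $f$.

Choose $b$ with $\partial b=f_*z-z$ and $\norm b_1=\fnorm{f_*z-z}$. Let $W$ be the real span of the chains $\partial\tau$, where $\tau$ is the last $2$-face of a simplex of $b$ or of $z$. Extract from these chains a basis $\partial\tau_1,\dots,\partial\tau_m$ of $W$, so that $m\le\norm b_1+\norm z_1$.

Fix $j$. The cocycle $\alpha=(f^{-1})^*\alpha_j$ can be written as $\alpha=\sum_ia_{ij}\alpha_i+\delta\beta$, with real numbers $a_{ij}$ and a real $(n-2)$-cochain $\beta$. By \eqref{cap},
\[
f_*\gamma_j=f_*z\cap\alpha=z\cap\alpha+\partial b\cap\alpha
=\sum_ia_{ij}\gamma_i+(-1)^{n-1}\partial(z\cap\beta+b\cap\alpha).
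\]
The last term lies in $W$. Therefore $(a_{ij})$ is the matrix of $f_*$ in homology, and
\begin{equation}\label{relation}
f_*\gamma_j\in\sum_ia_{ij}\gamma_i+W.
\end{equation}

The chains $\gamma_1,\dots,\gamma_d,\partial\tau_1,\dots,\partial\tau_m$ are linearly independent, because the $\gamma_i$ are independent in homology. Given $I,J\subseteq\{1,\dots,d\}$ of equal size, form a second family by replacing the $\gamma_i$ with $i\in I$ by the $f_*\gamma_j$ with $j\in J$. By \eqref{relation}, it is obtained from the first by a matrix $Q$ with $\det Q=\pm\det(a_{ij})_{i\in I,j\in J}$. It consists of $d$ chains of norm at most $L$ and $m$ chains of norm at most $3$, so Lemma~\ref{cramer} gives $|\det Q|\le L^d3^m$. We may thus take $B=L^d\,3^{\norm z_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $r$ be the number of eigenvalues with $|\lambda|>1$. We may assume that $r\ge1$, and then $\dim M\ge2$. Let $A$ be the matrix of $f_*$ in a basis as above. The exterior power $\Lambda^rA$ has spectral radius $\prod_{|\lambda|>1}|\lambda|$, and the entries of $(\Lambda^rA)^k=\Lambda^r(A^k)$ are minors of $A^k$. Proposition~\ref{minors}, applied to $f^k$, yields
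\[
\log\norm{(\Lambda^rA)^k}_\infty\le\log B+\log3\cdot\fnorm{f^k_*z-z}.
\]
Divide by $k$, let $k\to\infty$, and use \eqref{gelfand}.
\end{proof}

\section{Upper bound}\label{sec-upper}

The remaining half of Theorem~\ref{main} is the following estimate.

\begin{thm}\label{upper}
For each $n\ge1$ there is a constant $L_n$ such that $\FV(f)\le L_n\log_2\rho(f_*)$ for every orientation-preserving homeomorphism $f$ of $T^n$.
\end{thm}

If $n=1$, then $f$ is homotopic to the identity and both sides vanish. From now on we assume that $n\ge2$.

\subsection{Parallelogram-like cycles}
For $p_0,\dots,p_n\in\Z^m$, let $[p_0,\dots,p_n]$ be the projection to $T^m$ of the affine simplex in $\R^m$ with these vertices, in this order. For $v_1,\dots,v_n\in\Z^m$, put
\[
P(v_1,\dots,v_n)=\sum_{\theta\in S_n}\sgn\theta\cdot
[\,0,\ v_{\theta(1)},\ v_{\theta(1)}+v_{\theta(2)},\ \dots,\ v_{\theta(1)}+\dots+v_{\theta(n)}\,].
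\]
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. The chain $c=P(e_1,\dots,e_n)$ comes from the standard triangulation of the unit cube, whose opposite faces cancel in the torus, and it is a fundamental cycle of $T^n$. Two properties can be read off the formula.
\begin{enumerate}
\item[(P1)] For every integer matrix $V$ we have $V_*P(v_1,\dots,v_n)=P(Vv_1,\dots,Vv_n)$. In particular $P(v_1,\dots,v_n)$ is the image of $c$ under the matrix with columns $v_1,\dots,v_n$. It is therefore a cycle, and for $m=n$ it represents $\det(v_1,\dots,v_n)$ times the fundamental class.
\item[(P2)] Permuting the vectors multiplies the chain $P(v_1,\dots,v_n)$ by the sign of the permutation. In particular, this chain is zero if two of the vectors are equal.
\end{enumerate}

\begin{prop}\label{key}
There is a constant $L_n$ with the following property. If $A$ is an integer $n\times n$ matrix and $s\ge1$ is an integer with $\norm A_\infty<2^s$, then
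\[
\fnorm{A_*c-P((\det A)e_1,e_2,\dots,e_n)}\le L_ns .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{upper} assuming Proposition~\ref{key}]
By homotopy invariance, we may suppose that $f$ is induced by $A\in\SL(n,\Z)$. Since $\det A^k=1$, the proposition gives
\[
\fnorm{f^k_*c-c}\le L_n\bigl(\log_2\norm{A^k}_\infty+1\bigr).
\]
Divide by $k$, let $k\to\infty$, and use \eqref{gelfand}.
\end{proof}

\subsection{Splitting a vector}
Up to a bounded error, $P$ is additive in each variable.

\begin{lemma}\label{split}
There is a constant $C_n$ such that, for all $u,u',v_2,\dots,v_n\in\Z^n$,
\[
\fnorm{P(u+u',v_2,\dots,v_n)-P(u,v_2,\dots,v_n)-P(u',v_2,\dots,v_n)}\le C_n.
\]
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_n$ be the standard basis of $\Z^{n+1}$, and consider in $T^{n+1}$ the cycle
\[
q=P(e_0+e_1,e_2,\dots,e_n)-P(e_0,e_2,\dots,e_n)-P(e_1,e_2,\dots,e_n).
\]
By the K\"unneth formula, a class in $H_n(T^{n+1};\Z)$ is determined by its images under the $n+1$ coordinate projections to $T^n$. For $q$ these images vanish, by (P1) and the additivity of the determinant in its first column. So $C_n=\fnorm q$ is finite. The cycle in the statement is the image of $q$ under the matrix with columns $u,u',v_2,\dots,v_n$.
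\end{proof}

For chains in $T^n$ we write $x\sim_t y$ if $\fnorm{x-y}\le tC_n$, and we call $t$ the \emph{cost}. When such relations are composed, added or subtracted, their costs add up. By (P2), Lemma~\ref{split} is valid in every slot, and so
\begin{equation}\label{add}
P(\dots,u\pm u',\dots)\sim_1P(\dots,u,\dots)\pm P(\dots,u',\dots).
\end{equation}
The version with the minus sign is the lemma applied to $u-u'$ and $u'$.

\subsection{Moving an integer factor}
Pulling an integer $a$ out of $P$ by means of \eqref{add} would cost about $|a|$. Moving it to another slot is much cheaper.

\begin{lemma}\label{move}
Let $a$ and $s\ge1$ be integers with $|a|<2^s$. For all $v,w,v_3,\dots,v_n\in\Z^n$ we have
\begin{enumerate}
\item $P(av,w,v_3,\dots,v_n)\sim_{4s}P(v,aw,v_3,\dots,v_n)$;
\item $P(av,v,v_3,\dots,v_n)\sim_{4s+2}0$.
\end{enumerate}
By \textup{(P2)}, the same holds for any other pair of slots.
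\end{lemma}

\begin{proof}
We omit $v_3,\dots,v_n$ from the notation. For $k\in\Z$, set $D_k(v,w)=P(kv,w)-P(v,kw)$. Applying \eqref{add} once to each of the two terms gives
\[
D_{k\pm1}(v,w)\sim_2D_k(v,w).
\]
As $D_1=0$, it follows that $D_0\sim_20$, $D_2\sim_20$ and $D_{-1}\sim_40$, whatever the arguments. This proves (1) for $s=1$, and it also shows that
\[
D_{2k}(v,w)=D_k(2v,w)+D_2(v,kw)\sim_2D_k(2v,w).
\]
Write $a=2b+r$ with $|b|\le|a|/2$ and $r\in\{-1,0,1\}$. For $s\ge2$, induction on $s$, for all pairs of vectors at once, gives
\[
D_a(v,w)\sim_2D_{2b}(v,w)\sim_2D_b(2v,w)\sim_{4(s-1)}0,
\]
which proves (1).

For (2), recall from (P2) that $P(v,v)=0$ and $P(bv,v)=-P(v,bv)$. Thus \eqref{add} and (1) give
\[
P(av,v)\sim_1P(2bv,v)\sim_12P(bv,v)=D_b(v,v)\sim_{4s}0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
Let $A=(a_{ij})$. By (P1), the $j$-th slot of $A_*c$ contains the vector $\sum_ia_{ij}e_i$. We expand all the slots by \eqref{add}. Each use of \eqref{add} creates one more term, so
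\[
A_*c\sim_{n^n}\sum_\varphi P_\varphi,
\qquad
P_\varphi=P\bigl(a_{\varphi(1)1}e_{\varphi(1)},\dots,a_{\varphi(n)n}e_{\varphi(n)}\bigr),
\]
where $\varphi$ runs over all $n^n$ maps from $\{1,\dots,n\}$ to itself.

Put $m_\varphi=a_{\varphi(1)1}\cdots a_{\varphi(n)n}$, so that $|m_\varphi|<2^{ns}$. For any slot $j$, Lemma~\ref{move}(1) lets us move the coefficients of the other $n-1$ slots into it, one at a time:
\begin{equation}\label{gather}
P_\varphi\sim_{4s(n-1)}P\bigl(e_{\varphi(1)},\dots,m_\varphi e_{\varphi(j)},\dots,e_{\varphi(n)}\bigr).
\end{equation}
If $\varphi$ is not injective, choose $j$ so that the value $\varphi(j)$ is taken at least twice. By Lemma~\ref{move}(2), the right-hand side of \eqref{gather} can then be discarded at cost $4ns+2$. If $\varphi$ is a permutation, choose $j=\varphi^{-1}(1)$. By (P2), the right-hand side of \eqref{gather} is then equal to $\sgn\varphi\cdot P(m_\varphi e_1,e_2,\dots,e_n)$.

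Finally, we recombine the surviving terms by \eqref{add}. Since $\sum_{\varphi\in S_n}\sgn\varphi\cdot m_\varphi=\det A$, we obtain
\[
\sum_{\varphi\in S_n}\sgn\varphi\cdot P(m_\varphi e_1,e_2,\dots,e_n)\sim_{n!}P((\det A)e_1,e_2,\dots,e_n).
\]
The total cost is at most
\[
n^n+n^n\bigl(4s(n-1)+4ns+2\bigr)+n!\le8n^{n+1}s,
\]
so the proposition holds with $L_n=8n^{n+1}C_n$.\qed

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{BF}, the limit exists and equals $\FV(f)$. Since $\det f_*=1$, we have $\rho(f_*)\ge1$, and hence $0\le\log\rho(f_*)\le\sum_{|\lambda|>1}\log|\lambda|$. Theorems~\ref{lower} and~\ref{upper} now give both inequalities, with $K_n=\max\{\log3,\,L_n/\log2\}$.
\end{proof}

\begin{rem}
The logarithmic order in Proposition~\ref{key} is optimal for every matrix in $\SL(n,\Z)$, and not only along powers. Indeed, Proposition~\ref{minors}, applied to the $1\times1$ minors, shows that $\fnorm{A_*c-c}\ge\log_3\norm A_\infty-\log_3B$ for all $A\in\SL(n,\Z)$.
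\end{rem}

\end{document}
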